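% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\NoBlackBoxes
\magnification 1200
\hsize 6.5truein
\vsize 8truein
\topmatter
\title A Counting Proof of the Katz--Shen Sum Product Estimate \endtitle
\endtopmatter
\document

\head \S 0 Introduction \endhead

Fix a prime $p$ and a set $A$ in the field $F_p$ with $|A|<p^{1/2}$. Write
$A+A$ for its set of pairwise sums, $AA$ for its set of pairwise products, and
$$A+tA=\{x+ty: x,y \in A\} \qquad (t \in F_p).$$

Following work of Bourgain, Katz and Tao [BKT] and of Garaev [G], Katz and
Shen [KS] proved that $\max(|A+A|,|AA|)$ is at least $|A|^{14/13}$, up to a
constant and a power of $\log |A|$. We give a self-contained proof of the
stronger estimate
$$\max(|A+A|,|AA|) \geq {1 \over 4}|A|^{{10 \over 9}},$$
using only Cauchy--Schwarz, the pigeonhole principle and one explicit injection.

The argument of [KS] and its refinements, which reach the exponents $13/12$
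([BG],[Li]) and $12/11$ ([R]), rely on Pl\"unnecke's inequality, a triangle
inequality or covering lemma, dyadic pigeonholing, and a division into cases.
We need none of these. Exponents larger than ours come from incidence geometry
(see [RRS],[Le]). In particular, Elekes's argument [E] gives $5/4$ from the
Szemer\'edi--Trotter theorem over $F_p$, recently proved by Lewko [Le] and by
Miao and Xie [MX]. Their proofs, compared in [Y], use polynomial interpolation
in three variables, multiplicities and B\'ezout's theorem. (A two-page proof of
that theorem is announced in [ST], whose text we have not seen.) We use no
incidence bound and no auxiliary polynomial.

The plan is to show that if $A+A$ and $AA$ are small, then so is $A+tA$ for
$t=0,1,2,\dots$ in turn, although this cannot hold for all $t$. Playing $t$
against $t+1$ is an old idea, found in [GK] and [TV, \S 2.8], and starting from
the solutions of $cv=uw$ follows [G]. What appears to be new is the way the
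inductive step is made, through Lemma 1.3 and the count of solutions to (2.2).

\head \S 1 Preliminaries \endhead

In this section $A$ is a nonempty subset of $F_p \backslash \{0\}$ with
$n=|A|<p^{1/2}$, and $K \geq 1$ is defined by
$$\max(|A+A|,|AA|)=Kn.$$

A {\it collision} of a map $f:X \to Y$ of finite sets is an ordered pair
$(x,x')$ with $f(x)=f(x')$, where $x=x'$ is allowed. By Cauchy--Schwarz, the
number of collisions is
$$\sum_{y \in Y} |f^{-1}(y)|^2 \geq {|X|^2 \over |Y|}. \tag 1.1$$

Each of our three lemmas is one application of (1.1). The first is a standard
averaging argument from [BKT].

\proclaim{Lemma 1.1} There is $t \in F_p$ with $|A+tA| \geq n^2/2$.
\endproclaim

\demo{Proof} Two distinct pairs $(x,y),(x',y') \in A^2$ satisfy $x+ty=x'+ty'$
for at most one $t$. Hence for some $t$ the map $(x,y) \mapsto x+ty$ from $A^2$
to $A+tA$ has at most $n^2+n^4/p \leq 2n^2$ collisions. Now apply (1.1).
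\qed \enddemo

Let $B$ be the set of those $c \in A$ for which the equation
$$cv=uw$$
has at least $n^2/(2K)$ solutions $(u,v,w) \in A^3$. A routine popularity
argument shows that $B$ is large.

\proclaim{Lemma 1.2} We have $|B| \geq n/2$. \endproclaim

\demo{Proof} Put $U=A \backslash B$. By (1.1), multiplication
$U \times A \to AA$ has at least $|U|^2 n/K$ collisions. Each is a solution of
$cv=uw$ with $c \in U$, so there are at most $|U|n^2/(2K)$ of them. Thus
$|U| \leq n/2$. \qed \enddemo

The last lemma carries us from $t-1$ to $t$.

\proclaim{Lemma 1.3} For every $t \in F_p$ there is $C \subset B$ such that
$tC$ lies in a translate of $A$ and
$$|C| \geq {n^2 \over 4K\,|A+(t-1)A|}.$$
\endproclaim

\demo{Proof} By (1.1) for addition $B \times A \to A+A$, the equation
$$c+x=b+y \qquad (b,c \in B, \ \ x,y \in A)$$
has at least $|B|^2n/K \geq n^3/(4K)$ solutions. Sort them by the values of
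$x \in A$ and of $z=y+(t-1)c \in A+(t-1)A$. There are at most $n|A+(t-1)A|$
classes. Take the largest, and let $C$ be the set of $c$ occurring in it. Within
this class $c$ determines $y$ and then $b$, so $C$ has the required size.
Finally $tc=b+(z-x)$, and $z-x$ is fixed. \qed \enddemo

\head \S 2 The sum product inequality \endhead

We now run the induction on $t$.

\proclaim{Theorem 2.1} Every $A \subset F_p$ with $|A|<p^{1/2}$ satisfies
$$\max(|A+A|,|AA|) \geq {1 \over 4}|A|^{{10 \over 9}}.$$
\endproclaim

\demo{Proof} We may assume $|A| \geq 2$. Delete $0$ from $A$ if it is present,
which keeps at least half of the elements, and adopt the notation of \S 1. It is
enough to prove $n<128K^9$, since then
$Kn > 2^{-7/9}n^{10/9} \geq {1 \over 4}(2n)^{10/9}$.

Suppose instead that $n \geq 128K^9$. We claim that
$$|A+tA| \leq 8K^6 n \qquad \text{for } t=0,1,\dots,p-1. \tag 2.1$$
Together with Lemma 1.1, this gives $n \leq 16K^6$, a contradiction.

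The claim is trivial for $t=0$. If it holds for $t-1$, then Lemma 1.3 provides
$C \subset B$, with $tC$ inside a translate of $A$, such that
$$|C| \geq {n \over 32K^7} \geq 4K^2.$$
Let $X$ be the set of $(c,u,v,w) \in C \times A^3$ with $cv=uw$. By the
definition of $B$,
$$|X| \geq {|C|n^2 \over 2K} \geq 2Kn^2.$$
Consider on $X$ the map
$$(c,u,v,w) \mapsto (u,\ w+tc).$$
It takes at most $Kn^2$ values, because $A+tC$ lies in a translate of $A+A$. By
(1.1), the number of its collisions between distinct elements is at least
$${|X|^2 \over Kn^2}-|X| \geq {|X|^2 \over 2Kn^2}
\geq {|C|^2 n^2 \over 8K^3}.$$

An element of $X$ is determined by its image and its first coordinate $c$,
since these give $u$, $w$ and $v=uw/c$. Distinct colliding elements therefore
have distinct first coordinates. So we can fix $c \neq d$ in $C$ for which at
least $n^2/(8K^3)$ collisions have the form $(c,u,v,w),(d,u,v',w')$. Each of
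these is determined by $(u,v,v')$, as $u \neq 0$, and satisfies
$$c(v+tu)=u(w+tc)=u(w'+td)=d(v'+tu).$$
Hence the set $T$ of solutions $(u,v,v') \in A^3$ of
$$c(v+tu)=d(v'+tu) \tag 2.2$$
has at least $n^2/(8K^3)$ elements.

We finish with an injection modelled on Ruzsa's proof of his triangle inequality
(see [TV]). For each $z \in A+tA$, fix one representation $z=x+ty$ with
$x,y \in A$, and map $(A+tA) \times T$ into $(A+A)^3$ by
$$(z,u,v,v') \mapsto (y+u,\ x+v,\ x+v').$$
By (2.2),
$$c\bigl((x+v)+t(y+u)\bigr)-d\bigl((x+v')+t(y+u)\bigr)=(c-d)z.$$
Since $c \neq d$, the image determines $z$, hence $x$ and $y$, and hence
$u,v,v'$. The map is therefore injective, and
$$|A+tA| \leq {(Kn)^3 \over |T|} \leq 8K^6n.$$
This is (2.1) for $t$, and the induction is complete. \qed \enddemo

\Refs\nofrills{References}

\widestnumber\key{BKT}

\ref \key BG \by Bourgain, J. and Garaev, M.Z.
\paper On a variant of sum-product estimates and explicit exponential sum bounds
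in prime fields \jour Math. Proc. Cambridge Philos. Soc. \vol 146 \yr 2009
\pages 1--21 \endref

\ref \key BKT \by Bourgain, J., Katz, N., and Tao, T.
\paper A sum-product estimate in finite fields, and applications
\jour Geom. Funct. Anal. \vol 14 \yr 2004 \pages 27--57 \endref

\ref \key E \by Elekes, G. \paper On the number of sums and products
\jour Acta Arith. \vol 81 \yr 1997 \pages 365--367 \endref

\ref \key G \by Garaev, M.Z.
\paper An explicit sum-product estimate in $\Bbb F_p$
\jour arXiv:math/0702780 \yr 2007 \endref

\ref \key GK \by Glibichuk, A.A. and Konyagin, S.V.
\paper Additive properties of product sets in fields of prime order
\jour CRM Proc. Lecture Notes \vol 43 \yr 2007 \pages 279--286 \endref

\ref \key KS \by Katz, N.H. and Shen, C.-Y.
\paper A slight improvement to Garaev's sum product estimate
\jour Proc. Amer. Math. Soc. \vol 136 \yr 2008 \pages 2499--2504 \endref

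\ref \key Le \by Lewko, M.
\paper A Szemer\'edi--Trotter theorem in arbitrary fields
\jour arXiv:2609.27023 \yr 2026 \endref

\ref \key Li \by Li, L.
\paper Slightly improved sum-product estimates in fields of prime order
\jour arXiv:0907.2051 \yr 2009 \endref

\ref \key MX \by Miao, C. and Xie, R.
\paper The Szemer\'edi--Trotter estimate in finite field with its applications
\jour arXiv:2609.35190 \yr 2026 \endref

\ref \key R \by Rudnev, M.
\paper An improved sum-product inequality in fields of prime order
\jour arXiv:1011.2738 \yr 2010 \endref

\ref \key RRS \by Roche-Newton, O., Rudnev, M., and Shkredov, I.D.
\paper New sum-product type estimates over finite fields
\jour arXiv:1408.0542 \yr 2014 \endref

\ref \key ST
\paper A two-page proof of the Szemer\'edi--Trotter theorem in $\Bbb F^2$
\jour arXiv:2612.38644 \yr 2026 \endref

\ref \key TV \by Tao, T. and Vu, V. \book Additive Combinatorics
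\publ Cambridge Univ. Press \yr 2006 \endref

\ref \key Y \by Yu, H.-H. H.
\paper Two proofs and a tight Szemer\'edi--Trotter theorem
\jour arXiv:2610.10649 \yr 2026 \endref

\endRefs
\enddocument
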